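\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\fh{\mathfrak h}
\newcommand\fg{\mathfrak g}
\newcommand\fn{\mathfrak n}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Killing fields and rigid structures]{Unbounded Killing fields and the
nonexistence of invariant rigid structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benveniste and Fisher that the blow-up
actions of Katok--Lewis and of Benveniste preserve no rigid geometric structure
of algebraic type. Poincar\'e recurrence shows that any invariant structure has
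local translations among its Killing fields. These fields are unbounded near
the exceptional divisor, whereas Gronwall's inequality bounds the Killing fields
of a rigid structure. The same argument handles the volume preserving examples
and the ordinary blow-ups, and it applies to homogeneous spaces of arbitrary
Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

The program of Zimmer and Gromov seeks to classify the volume preserving actions
of higher rank semisimple groups and their lattices that leave a rigid geometric
structure invariant \cite{Gromov}. The standard examples are affine actions on
homogeneous spaces. Katok and Lewis \cite{KL} produced nonstandard volume
preserving actions by blowing up fixed points in the torus $\T^n$, and Benveniste
\cite{Benv} did the same along closed $G$ orbits in a homogeneous space
$H/\Lambda$. Benveniste and Fisher \cite{BF} proved that none of these actions
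preserves a smooth rigid $A$-structure, whether or not the blow-up has been
adjusted to preserve volume. Our purpose is to give a simpler proof of their
theorem. It is contained in Propositions \ref{prop:kl} and \ref{prop:G} below.

Here is the argument for the torus. Away from the exceptional divisor, the
coefficients of an invariant structure in flat coordinates form an equivariant
map to an algebraic variety. Almost every point of the torus is recurrent, and a
recurrent point of a unipotent algebraic transformation is fixed. It follows
that the coefficients are constant, so the translation field
$\partial/\partial z_1$ is a Killing field. On the blow-up the ratio $z_1/z_n$
is a smooth coordinate, and its derivative along this field is $1/z_n$. The
field is therefore unbounded near the divisor. But rigidity bounds the
derivatives of order $k+1$ of a Killing field in terms of those of order at most
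$k$, so a Killing field cannot become infinite along a smooth arc.

The idea that hidden local symmetries of the homogeneous model obstruct rigidity
is due to Benveniste and Fisher. They obtain the symmetries from Iozzi's
extension of the Borel density theorem \cite{Iozzi}, and then compute the
limiting $k$-jet of a rescaled family of shears. This computation is done once
for each of the two torus examples, and a third time for $H/\Lambda$, using root
spaces and the Baker--Campbell--Hausdorff formula. We know of no other proof;
the later accounts \cite{BZ,Fisher,FM} quote the result from \cite{BF}. In the
present proof Iozzi's theorem is not needed, and the derivative of $z_1/z_n$
replaces all three computations. As a byproduct, $H$ can be any Lie group, which
gives a generalization of the kind that \cite[\S 1]{BF} leaves aside for want of
a stronger form of Iozzi's theorem.

The individual tools are classical, and we prove the versions we need. The
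differential equation for the jet of a Killing field along a curve goes back to
Kostant \cite{Kostant} and Nomizu \cite{Nomizu}. Lemma \ref{lem:bounded} is an
elementary substitute, valid for smooth structures, for the analytic
continuation theorem of Amores \cite{Amores} and Gromov \cite{Gromov}. Lemma
\ref{lem:rec} is the mechanism of the proofs of Borel density by Furstenberg
\cite{Furstenberg} and Dani \cite{Dani}, which Zimmer \cite{Zimmer} and Gromov
applied to geometric structures. The ideal in Section \ref{sec:G} is a smooth
version of the Mautner phenomenon \cite{Moore}. None of these results is invoked
in the proofs.

\section{Actions}
\label{sec:actions}

Fix $n\geq2$ and $\delta>0$. Let $L=S^{n-1}\times\R$, and define an action of
$GL_n(\R)$ on $L$ and an equivariant map $q:L\to\R^n$ by
$$
g(v,s)=\Big(\frac{gv}{|gv|},\,|gv|^{1/\delta}s\Big),\qquad
q(v,s)=\sgn(s)\,|s|^{\delta}v .
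$$
The map $q$ sends each of the halves $s>0$ and $s<0$ diffeomorphically onto
$\R^n-\{0\}$. The hypersurface $s=0$ is the \emph{exceptional divisor}.

Let $\Gamma$ be a subgroup of finite index in $SL_n(\Z)$ fixing two points of
$\T^n$. The Katok--Lewis examples are formed by deleting these points and using
$q$ to attach the two sides of a collar of the divisor to the two punctures.
(One can also attach the quotient of $L$ by $(v,s)\mapsto(-v,-s)$ to a single
puncture.) The choice $\delta=1$ is the ordinary blow-up, and $\delta=1/n$ gives
the volume preserving action. These are the manifolds $M$ and $M'$ of
\cite[\S 2]{BF}. Here we write $M$ for the result with any $\delta$.

For Benveniste's examples, let $\Lambda$ be a lattice in a Lie group $H$ and let
$G<H$ be semisimple. Write $\fh=\fg\oplus V$ with $V$ invariant under $G$, and
let $n=\dim V$. The map $(m,v)\mapsto\exp(v)m$ gives a tubular neighborhood of
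any closed $G$ orbit in $H/\Lambda$, and in it $g$ acts by
$(m,v)\mapsto(gm,\Ad(g)v)$. The construction above is then carried out in the
variable $v$, along one or two closed orbits; see \cite[\S 6]{BF}.

We use one notation for both families. The original space is $N=H/\Lambda$,
where for the torus $H=\fh=V=\R^n$ and $\Lambda=\Z^n$. The acting group has a
linear representation $\rho$ on $\fh$, namely the standard one for $\Gamma$ and
$\Ad$ for $G$. The locus blown up is $\Sigma\subset N$, and the exceptional
divisor is $E\subset M$. Only two features of the construction will matter.

First, $M-E$ is equivariantly identified with $U=N-\Sigma$. In particular it
carries a finite invariant measure of full support.

Second, each point $O\in E$ corresponds to a point $p_0\in\Sigma$ and a normal
direction $e_n\in V$. Complete $e_n$ in any way to a basis $e_1,\dots,e_n$ of
$V$. Take coordinates $(w,z)$ on $N$ centered at $p_0$, with $w$ along $\Sigma$
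and $z$ the linear coordinates on $V$. (There is no $w$ for the torus.) If
$v_1,\dots,v_n$ are the components of $v\in S^{n-1}$ in this basis, then $w$,
$x_i=v_i/v_n$ and $y=sv_n^{1/\delta}$ are coordinates on $M$ centered at $O$.
On the side $y>0$ they satisfy
\begin{equation}
\label{eq:glue}
x_i=z_i/z_n\quad(1\leq i<n),\qquad y^{\delta}=z_n .
\end{equation}

\section{Geometric Structures}
\label{sec:structures}

We recall Gromov's definitions \cite{Gromov}, as used in \cite[\S 3]{BF}. Let
$d=\dim M$. An $l$-frame at $p$ is the $l$-jet of a local diffeomorphism
$(\R^d,0)\to(M,p)$. These frames form a principal bundle $F^lM$, whose group
$D^l$ consists of the $l$-jets of local diffeomorphisms of $(\R^d,0)$.

An \emph{$A$-structure} of order $r$ is a smooth map $\phi:F^rM\to Z$ with
$\phi(f\circ a)=a^{-1}\phi(f)$, where $Z$ is a smooth real algebraic variety
with an algebraic action of $D^r$. Differentiating $\phi$ gives its
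prolongations $\phi^{j}$, which are $A$-structures of order $r+j$. A local
diffeomorphism preserving $\phi$ preserves each $\phi^j$. A \emph{Killing field}
is a vector field on an open subset of $M$ whose local flow preserves $\phi$.

For $l\geq r$, the group $Is^l_p(\phi)$ consists of the $l$-jets of local
diffeomorphisms fixing $p$ that preserve $\phi^{l-r}$ on the fiber over $p$. An
$l$-frame $f$ at $p$ identifies it with the stabilizer of $\phi^{l-r}(f)$ in
$D^l$.

\begin{definition}
The structure $\phi$ is \emph{$k$-rigid at $p$}, where $k\geq r$, if the
projection $Is^{k+1}_p(\phi)\to Is^k_p(\phi)$ is injective. It is \emph{rigid}
if, for some $k$, this holds at every point.
\end{definition}

\begin{lemma}
\label{lem:bounded}
Suppose $\phi$ is $k$-rigid at $O$. Let $c:[0,1]\to M$ be a smooth curve with
$c(0)=O$, and let $X$ be a Killing field defined on an open set containing
$c((0,1])$. Then $X(c(t))$ is bounded as $t\to0$.
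\end{lemma}

\begin{proof}
Work in a chart around $O$. Let $\cP$ be the space of polynomial maps
$\R^d\to\R^d$ of degree at most $k+1$. Write $\cP=\cP'\oplus\cP''$, where $\cP'$
is the part of degree at most $k$ and $\cP''$ is the homogeneous part of degree
$k+1$. Over the chart, $F^{k+1}M$ is an open subset of $\cP$. Put
$\psi=\phi^{k+1-r}$, and let $B_p$ be the differential of $\psi$ at the frame
$f_p(\xi)=p+\xi$. Using a chart on the target of $\psi$, we regard $B_p$ as a
linear map from $\cP$ to a fixed vector space, depending continuously on $p$
near $O$.

The space $\cP''$ is the Lie algebra of $K=\ker(D^{k+1}\to D^k)$. Rigidity at
$O$ says that $\psi(f_O)$ has trivial stabilizer in $K$. The orbit map
$a\mapsto a^{-1}\psi(f_O)=\psi(f_O\circ a)$ is therefore an immersion of $K$,
which means that $B_O$ is injective on $\cP''$.

Let $P_p=P'_p+P''_p\in\cP$ be the Taylor polynomial of $\xi\mapsto X(p+\xi)$,
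and let $\Phi_s$ be the local flow of $X$. Differentiating
$\psi(j^{k+1}(\Phi_s\circ f_p))=\psi(f_p)$ at $s=0$ gives $B_pP_p=0$. By the
continuity of $B_p$, there are constants such that
\begin{equation}
\label{eq:est}
|P''_p|\leq C_1|B_pP''_p|=C_1|B_pP'_p|\leq C_2|P'_p|
\end{equation}
for all $p$ near $O$ at which $X$ is defined.

Set $J(t)=P'_{c(t)}$. Its derivative involves only $\dot c(t)$ and the
derivatives of $X$ of order at most $k+1$. So \eqref{eq:est} gives
$|\dot J|\leq C_3|J|$ on some interval $(0,t_0]$, and by Gronwall's inequality
$|J(t)|\leq e^{C_3t_0}|J(t_0)|$ there. The constant term of $J(t)$ is $X(c(t))$.
\end{proof}

Now let $M$ be one of the manifolds of Section \ref{sec:actions}, and let
$O\in E$ correspond to $p_0\in\Sigma$ and $e_n\in V$. We view $V$ as a subspace
of $T_{p_0}N$.

\begin{lemma}
\label{lem:pole}
Let $X$ be a smooth vector field on a neighborhood of $p_0$ in $N$, with
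$X(p_0)\in V-\R e_n$. If $X$ is a Killing field off $\Sigma$ for an
$A$-structure $\phi$ on $M$, then $\phi$ is not $k$-rigid at $O$ for any $k$.
\end{lemma}

\begin{proof}
Take $e_1=X(p_0)$, and let $c(t)$ be the curve $w=0$, $x=0$, $y=t$ in $M$. For
$t>0$ we have $z_1=0$ and $z_n=t^\delta$ at $c(t)$. Hence, at that point,
\eqref{eq:glue} gives
$$
Xx_1=X(z_1/z_n)=t^{-\delta}\,Xz_1 .
$$
As $t\to0$ the factor $Xz_1$ tends to $1$. Thus $X$ is unbounded along $c$, and
Lemma \ref{lem:bounded} applies.
\end{proof}

\section{An Application of Poincar\'e Recurrence}
\label{sec:recurrence}

It remains to find such a Killing field. Call an element $u$ of the acting group
\emph{unipotent} if $\rho(u)$ is unipotent.

\begin{lemma}
\label{lem:rec}
Let $GL(\fh)$ act algebraically on a real algebraic variety $Y$, and let $u$ be
unipotent. If $\tau:U\to Y$ is continuous and $\tau(up)=\rho(u)\tau(p)$ for all
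$p$, then $\tau\circ u=\tau$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, the points that are recurrent under $u$ are dense in
$U$. So it suffices to show that $T=\rho(u)$ fixes $\zeta=\tau(p)$ when $p$ is
recurrent. In that case $T^{m_j}\zeta\to\zeta$ for some sequence
$m_j\to\infty$. The matrix $T^t=\exp(t\log T)$ is polynomial in $t$. Hence, in
an affine chart containing $\zeta$, the coordinates of $T^t\zeta$ are rational
functions of $t$. A rational function that converges along the sequence $m_j$
converges as $t\to\infty$. Therefore $T^t\zeta\to\zeta$, and
$T\zeta=\lim T^{t+1}\zeta=\zeta$.
\end{proof}

Let $\phi$ be an invariant $A$-structure of order $r$ on $M$. Identify $\R^d$
with $\fh$, so that $GL(\fh)$ acts on $Z$ through the linear jets in $D^r$. For
$p\in U$ define
$$
\epsilon_p(v)=\exp(v)p\quad(v\in\fh),\qquad \sigma(p)=\phi(j^r\epsilon_p)\in Z .
$$
Fix $p_0\in\Sigma$. The map $h\mapsto hp_0$ is a diffeomorphism near the
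identity of $H$. It carries the left invariant field determined by $v\in\fh$ to
a smooth field $X_v$ near $p_0$, with $X_v(p_0)=v$. On the torus, $X_v$ is the
constant field $v$.

\begin{lemma}
\label{lem:killing}
The map $\sigma$ is invariant under every unipotent element. If $X_v\sigma=0$
off $\Sigma$, then $X_v$ is a Killing field there.
\end{lemma}

\begin{proof}
For $g$ in the acting group we have
$g\circ\epsilon_p=\epsilon_{gp}\circ\rho(g)$. The invariance of $\phi$ thus
gives $\sigma(gp)=\rho(g)\sigma(p)$, and the first claim follows from Lemma
\ref{lem:rec}.

The local flow of $X_v$ is $R_s(hp_0)=h\exp(sv)p_0$. It commutes with small left
translations, so $R_s\circ\epsilon_p=\epsilon_{R_sp}$ as germs. If
$X_v\sigma=0$, then along trajectories in $U$
$$
\phi(j^r(R_s\circ\epsilon_p))=\sigma(R_sp)=\sigma(p)=\phi(j^r\epsilon_p).
$$
So $R_s$ preserves $\phi$ on one frame at each point, and by equivariance it
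does so on all frames.
\end{proof}

\section{The Katok--Lewis Examples}
\label{sec:kl}

\begin{proposition}
\label{prop:kl}
Let $n\geq2$, let $\Gamma$ have finite index in $SL_n(\Z)$, and let $M$ be a
Katok--Lewis example with any $\delta>0$. A $\Gamma$-invariant $A$-structure on
$M$ is not $k$-rigid at any point of $E$, for any $k$. In particular, $M$ has no
$\Gamma$-invariant rigid $A$-structure.
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_n$ be the standard coordinates on $\T^n$, and let
$i\neq j$. For some integer $m\geq1$, the group $\Gamma$ contains the unipotent
element $u$ that adds $m\theta_j$ to $\theta_i$. Consider the circles parallel
to the $\theta_i$ axis that miss $\Sigma$ and on which $\theta_j$ is irrational.
On each of them $u$ is an irrational rotation, so $\sigma$ is constant on it by
Lemma \ref{lem:killing}. The union of these circles is dense, and hence
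$\partial\sigma/\partial\theta_i=0$ on $U$.

Since $i$ was arbitrary, Lemma \ref{lem:killing} shows that every constant field
is a Killing field off $\Sigma$. Given $O\in E$, apply Lemma \ref{lem:pole} to
a constant field that is not a multiple of $e_n$.
\end{proof}

\section{$G$ actions}
\label{sec:G}

In \cite[\S 6]{BF} the group $H$ is simple and $G$ is a proper noncompact simple
subgroup. These pairs satisfy the hypotheses of the next proposition.

\begin{proposition}
\label{prop:G}
Let $\Lambda$ be a lattice in a Lie group $H$. Let $G<H$ be semisimple without
compact factors, and suppose that $\fg$ is not an ideal of $\fh$. Let $M$ be
obtained from $H/\Lambda$ by blowing up closed $G$ orbits, with any $\delta>0$.
A $G$-invariant $A$-structure on $M$ is not $k$-rigid at any point of $E$, for
any $k$. In particular, $M$ has no $G$-invariant rigid $A$-structure.
\end{proposition}

\begin{proof}
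We may replace $G$ by its identity component. It is then generated by unipotent
elements, namely the exponentials of its restricted root vectors. By Lemma
\ref{lem:killing}, $\sigma$ is $G$-invariant.

Let $\cF$ be the space of smooth $G$-invariant real functions on $U$. For
$v\in\fh$ put $\partial_vf(p)=\frac{d}{dt}\big|_{t=0}f(\exp(tv)p)$. If
$f\in\cF$, then $\partial_{\Ad(g)v}f(gp)=\partial_vf(p)$. This says that the map
$U\to\fh^*$ sending $p$ to $v\mapsto\partial_vf(p)$ is $G$-equivariant. By Lemma
\ref{lem:rec} it is $G$-invariant, so $\partial_vf\in\cF$ for every $v\in\fh$.
Thus $v\mapsto-\partial_v$ is a representation of $\fh$ on $\cF$. Its kernel
$\fn$ is an ideal of $\fh$ containing $\fg$.

Every smooth function on $Z$, composed with $\sigma$, belongs to $\cF$. Hence
$\partial_v\sigma=0$ for $v\in\fn$. At the point $hp_0$, with $h$ near the
identity, the field $X_v$ equals $\partial_{\Ad(h)v}$. Since $\fn$ is an ideal,
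it follows that $X_v\sigma=0$ for $v\in\fn$. By Lemma \ref{lem:killing}, these
$X_v$ are Killing fields off $\Sigma$.

Finally, $\fg$ is not an ideal, so $V$ has a nontrivial irreducible
$\fg$-submodule $W$. We have $W=[\fg,W]\subset\fn$, and $\dim W\geq2$ because
$\fg$ is semisimple. Given $O\in E$, choose $v\in W-\R e_n$ and apply Lemma
\ref{lem:pole} to $X_v$.
\end{proof}

\section{Almost rigid structures and other remarks}
\label{sec:remarks}

The assumption that $\fg$ is not an ideal cannot be omitted. Suppose that
$H=G\times H'$ and $\Lambda=\Lambda_1\times\Lambda_2$. Blowing up an orbit then
gives the product of $G/\Lambda_1$ with a manifold on which $G$ acts trivially.
This action preserves the pseudo-Riemannian metric formed from the Killing form
on the first factor and any Riemannian metric on the second.

Benveniste and Fisher also construct an invariant \emph{almost rigid} structure
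on the Katok--Lewis example with $\delta=1$ \cite[\S 7]{BF}. That construction
is independent of the nonexistence theorem, and we do not repeat it. Their
structure is the flat connection off $E$, so it has the Killing field
$$
\frac{\partial}{\partial z_1}=\frac1y\,\frac{\partial}{\partial x_1},
$$
which has no continuous extension to $O$. This shows directly that Killing
fields of an analytic almost rigid structure need not continue analytically, a
fact approached indirectly in \cite[\S 8]{BF}. Bekkara and Zeghib \cite{BZ} give
a one-dimensional example of the same behavior.

\end{document}
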